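\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta}
\newcommand{\gc}{{\Gamma_c}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\nn}{\mathbf n}
\newcommand{\rr}{\mathbf r}
\newcommand{\UU}{\mathbf U}
\newcommand{\WW}{\mathbf W}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\II}{\mathbf I}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cA}{\mathcal A}
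\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\rN}{{\mathrm N}}
\newcommand{\rT}{{\mathrm T}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\partial_t}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\du}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Local friction laws in a temperature-dependent model\\ for adhesive contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bonetti, Bonfanti and Rossi proved global existence for a model of unilateral contact with adhesion, friction and thermal effects. In their theorem the contact pressure enters Coulomb's law through a compact operator that smooths it in space. We remove this smoothing in two ways.

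For their quasistatic system, we extend the existence theorem to friction bounds that depend, at each point, on the past pressure at that same point. No smallness condition is needed. When inertia is kept in the momentum balance, we prove global existence with the exact Coulomb law and the Signorini condition in displacements, provided the friction coefficient stays below a constant determined by the geometry and the viscosity tensor. To our knowledge, the second result is new even without adhesion and temperature. In both cases we prove strong convergence of the approximate pressures from their positivity, with no higher regularity estimate.
\end{abstract}

\section{Introduction}
This paper concerns a thermoviscoelastic body $\Omega\subset\R^3$ that is glued to a rigid support along a flat part $\gc$ of its boundary, where it may detach and slide. The model is due to \textsc{Bonetti, Bonfanti and Rossi} \cite{BBR} and rests on \textsc{Fr\'emond}'s theory of adhesion \cite{Fre}. Our aim is to solve it without averaging the contact pressure over $\gc$.

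\paragraph{The PDE system.}
The unknowns are the displacement $\uu$, the adhesion parameter $\chi$, and the temperatures $\te$ of the body and $\te_s$ of the adhesive. We write
\[
\vv:=\dt\uu,\qquad \Theta:=\te-\te_s,\qquad \Omega_T:=\Omega\times(0,T),\qquad \Sigma:=\gc\times(0,T).
\]
The subscripts $\rN$ and $\rT$ denote normal and tangential parts, $\mathbf e(\uu)$ is the linearized strain, and $\mathbf d$ is the subdifferential of $\vv\mapsto|\vv_\rT|$. The system is
\begin{align}
&\dt\ln\te-\dive\vv-\Delta\te=h &&\text{in }\Omega_T,\label{s1}\\
&-\partial_\nn\te=k(\chi)\Theta+\fc'(\Theta)P|\vv_\rT| &&\text{on }\Sigma,\\
&\dt\ln\te_s-\dt\lambda(\chi)-\Delta\te_s=k(\chi)\Theta+\fc'(\Theta)P|\vv_\rT| &&\text{on }\Sigma,\\
&\rho\,\dt\vv-\dive\boldsymbol\sigma=\mathbf f,\qquad \boldsymbol\sigma=K_e\mathbf e(\uu)+K_v\mathbf e(\vv)+\te\mathbf 1&&\text{in }\Omega_T,\\
&-\boldsymbol\sigma\nn=\chi\uu+p\nn+\fc(\Theta)P\zz,\qquad p\in\partial\phi(u_\rN),\quad \zz\in\mathbf d(\vv)&&\text{on }\Sigma,\\
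&\dt\chi-\Delta\chi+\xi+\sigma'(\chi)=-\lambda'(\chi)\te_s-\tfrac12|\uu|^2,\qquad \xi\in\beta(\chi)&&\text{on }\Sigma.\label{s6}
\end{align}
The rest of $\partial\Omega$ is insulated and consists of a clamped part $\Gamma_1$ and a part $\Gamma_2$ with prescribed traction. The functions $\te_s$ and $\chi$ satisfy homogeneous Neumann conditions on $\partial\gc$. The constant $\rho\ge0$ is the mass density; in \cite{BBR}, $\rho=0$.

Signorini's condition corresponds to the indicator function $\phi=I_{(-\infty,0]}$. It remains to say how the \emph{effective pressure} $P$ depends on the contact pressure $p$. Coulomb's law is $P=p$. The existence theorem \cite[Thm.~1]{BBR} treats instead
\begin{equation}\label{nonlocal}
P=|\cR(p\nn)|,
\end{equation}
where $\cR$ turns weakly convergent sequences of distributions into strongly convergent sequences in $L^\infty(0,T;L^{2+\nu}(\gc)^3)$.

\paragraph{Related literature.}
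Nonlocal friction goes back to \textsc{Duvaut} \cite{Duv}. It is kept in the sequels to \cite{BBR}, which treat irreversible damage \cite{BBR2} and the internal energy balance \cite{BBR3}. The general thermodynamical model of \cite{Rou} has pointwise friction, but replaces Signorini's condition by normal compliance.

For purely elastic bodies without inertia, the Signorini--Coulomb problem is solvable for small friction: see \cite{NJH,EJK} for the static case and \cite{And} for the quasistatic one. These proofs gain regularity of $p$ by tangential translations. In two dimensions, \textsc{Ballard and Iurlano} \cite{BI} solve the time-incremental isotropic problem for any friction coefficient.

For Kelvin--Voigt bodies with inertia and Signorini's condition, existence is known with a given friction bound \cite{Jar} and with nonlocal friction \cite{Coc,KS}, also in the presence of adhesion \cite{CSR}. \textsc{Eck and Jaru\v sek} \cite{JE,EJK} treat the exact Coulomb law with a small coefficient, but impose the unilateral constraint on the velocity. We know of no earlier result for such bodies that combines the exact Coulomb law with the constraint on the displacement.

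\paragraph{Analytical difficulties.}
There are three obstacles.
\begin{enumerate}
\item[1)] The contact law is monotone in $\uu$, while the friction law is monotone in $\vv$. No single test function suits both, and this blocks the translation method.
\item[2)] The estimates place $p$ and $|\vv_\rT|$ in spaces that are exactly dual to each other. Their product is therefore a product of weakly convergent sequences.
\item[3)] The pressure is only a measure. The velocity and the temperatures must be defined almost everywhere with respect to it, and the frictional heat is a measure too.
\end{enumerate}
For 2) we use an elementary observation. If $P_\eps\weak P$ are positive functionals and $f_\eps$ is a bounded sequence tending to zero in measure, then
\begin{equation}\label{idea}
\du{P_\eps}{|f_\eps|}\le \|P_\eps-P\|\,\|f_\eps\|+o(1).
\end{equation}
The friction term is thus \emph{quadratic} in the defect of strong convergence, and can be absorbed or handled by Gronwall's lemma. For 1) we treat the displacements first and the velocities afterwards. When $P=p$, the first of these steps needs a majorant of the displacement error that is uniform in time. We build it from the potential of the accumulated pressure $\int_0^tp$. For 3) we prove a half-order time estimate for the temperatures that does not involve the boundary flux.

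\paragraph{Our results.}
Theorem~\ref{th1} gives global existence for $\rho=0$ and
\begin{equation}\label{memory}
P=|\cR(p\nn)|+\kappa*p,\qquad (\kappa*p)(t):=\int_0^t\kappa(t-s)p(s)\dd s,
\end{equation}
where $\kappa\ge0$ has bounded variation. The case $\kappa=0$ is the existence statement of \cite[Thm.~1]{BBR}. The case $\cR=0$ is a friction law that is local in space, and the coefficient $\fc$ may have any finite upper bound.

Theorem~\ref{th2} gives global existence for every $\rho>0$ with Signorini's condition and $P=p$, if $K_v$ is Lipschitz and $\sup\fc<c_*$. The constant $c_*$ does not depend on $\rho$, $T$, $K_e$ or the data.

The case $\rho=0$, $P=p$ is not settled here: we need either memory or inertia to exclude oscillations in time. We do not address uniqueness.

\paragraph{Plan of the paper.}
Section~\ref{sec2} comments on the friction laws. Section~\ref{sec3} contains the functional setting and the two theorems. Approximate solutions are built and estimated in Section~\ref{sec4}, and the limit is taken in Section~\ref{sec5}.

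\section{The model}\label{sec2}
The derivation of \eqref{s1}--\eqref{s6} is given in \cite[Sec.~2]{BBR}. Friction enters through the term $\fc(\Theta)P|\vv_\rT|$ of the surface dissipation potential, in which $P$ is a parameter. Its derivatives in $\vv$ and $\Theta$ give the frictional traction and the frictional entropy flux. The corresponding dissipation is
\[
\big(\fc(\Theta)+\fc'(\Theta)\Theta\big)P|\vv_\rT|.
\]
Under Hypothesis (I) below it is nonnegative for any law that yields $P\ge0$.

In \eqref{memory}, take $\cR=0$ and $\kappa(t)=t_*^{-1}e^{-t/t_*}$. Then $t_*\dt P+P=p$ at each point of $\gc$, with $P(0)=0$. A nonnegative initial value in $L^{2+\nu}(\gc)$ can be included through a constant operator $\cR$. A delayed response of this kind is the feature of the simplified Prakash--Clifton laws used in fault mechanics \cite{RR}. The moving average $\kappa=t_*^{-1}\mathbf 1_{(0,t_*)}$ is admissible as well. In both examples $t_*>0$ may be arbitrarily small. For $\kappa\ne0$ the map $p\mapsto\kappa*p$ is not compact and does not take values in a Lebesgue space, so it is not covered by \eqref{nonlocal}.

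\section{Main results}\label{sec3}
\subsection{Setup}\label{setup}
The geometry is that of \cite{BBR}. The domain $\Omega$ is bounded and Lipschitz. The sets $\Gamma_1,\Gamma_2,\gc$ are disjoint and relatively open in $\partial\Omega$, their closures cover $\partial\Omega$, and $\Gamma_1\ne\emptyset$. The set $\gc$ is a $C^2$ domain in the plane $\{x_3=0\}$. We use the constant outer normal $\nn$ of $\gc$ to define $v_\rN=\vv\cdot\nn$ and $\vv_\rT=\vv-v_\rN\nn$ in all of $\Omega$. Set
\begin{gather*}
H=L^2(\Omega),\quad V=H^1(\Omega),\quad V_0=\{f\in V: f=0\text{ on }\Gamma_1\},\quad \WW=V_0^3,\\
H_c=L^2(\gc),\qquad V_c=H^1(\gc).
\end{gather*}
The trace maps $V$ into $L^4(\gc)$, so functions in $L^{4/3}(\gc)$ are regarded as elements of $V'$. Let $\mathbf Y$ be the space of traces of $\WW$ on $\gc$. We view $\mathbf Y'$ as a closed subspace of $\WW'$.

\paragraph{Linear viscoelasticity.}
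The tensors $K_e,K_v$ have entries in $L^\infty(\Omega)$, have the usual symmetries, and are uniformly positive definite on symmetric matrices. The forms
\[
a(\uu,\ww)=\int_\Omega K_e\mathbf e(\uu):\mathbf e(\ww),\qquad b(\uu,\ww)=\int_\Omega K_v\mathbf e(\uu):\mathbf e(\ww)
\]
are bounded on $V^3$, with norms $M_a$ and $M_b$. The associated operators are $\cA$ and $\cB$. By Korn's inequality, $b(\ww,\ww)\ge C_b\|\ww\|_\WW^2$ on $\WW$ for some $C_b>0$. We write $\cB^{-1}:\WW'\to\WW$ for the inverse.

\paragraph{Space-time spaces.}
Let $D_\delta f(t)=f(t+\delta)-f(t)$, and let $\hat f$ be the unitary Fourier transform in time. Put
\begin{equation}\label{semi}
[f]^2:=\int_0^\infty\|D_\delta f\|^2_{L^2(\R;H)}\frac{\dd\delta}{\delta^2}=\pi\int_\R|\omega|\,\|\hat f(\omega)\|_H^2\dd\omega,\qquad
\|f\|_\cX^2:=\|f\|^2_{L^2(\R;V)}+\rho[f]^2.
\end{equation}
Let $\cX$ be the Hilbert space with this norm, $\cZ:=\cX\cap L^2(\R;V_0)$ and $\ZZ:=\cZ^3$. If $\rho=0$, then $\cX=L^2(\R;V)$. For $\rho>0$ these are the anisotropic spaces used for contact problems in \cite{JE,EJK}.

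If $G:\R^m\to\R$ is Lipschitz and $G(0)=0$, then $\|G(f)\|_\cX\le\mathrm{Lip}(G)\|f\|_{\cX^m}$. Multiplication by a bounded Lipschitz function of $(x,t)$ is bounded on $\cX$ and on $\cZ$. Both facts follow directly from \eqref{semi}.

\paragraph{Positive functionals.}
Let $\cZ'_+$ be the set of $P\in\cZ'$ such that $\du Pf\ge0$ whenever $f\ge0$ a.e.\ on $\Sigma$. It is a weakly closed cone, and its elements depend only on traces on $\Sigma$. A sequence is called \emph{null} if it is bounded in $\cZ$ and its traces tend to $0$ in measure on $\Sigma$. If $(f_j)$ is null, so is $(|f_j|)$.

The next lemma adapts classical facts about positive functionals on Sobolev spaces. The use of positivity as a source of compactness is in the spirit of \cite{Mur}.

\begin{lemma}\label{pos}
Let $P\in\cZ'_+$.
\begin{enumerate}
\item[(a)] If $(f_j)$ is null, then $\du P{f_j}\to0$.
\item[(b)] There are a nonnegative Radon measure on $\Sigma$, still denoted by $P$, and a linear map $f\mapsto\tilde f$ from $\cX$ to $L^1_{\rm loc}(P)$, such that
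\[
\tilde f\in L^1(P)\quad\text{and}\quad\du Pf=\int_\Sigma\tilde f\dd P\qquad\text{for all }f\in\cZ.
\]
The function $\tilde f$ depends only on the trace of $f$ on $\Sigma$. It equals that trace if the trace is continuous or if $P$ is a function. The map commutes with Lipschitz compositions and with multiplication by bounded Lipschitz functions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every weak limit point of $(f_j)$ in $\cZ$ has zero trace on $\Sigma$, and is therefore annihilated by $P$.

(b) Let $\mathcal D$ consist of the elements of $\cZ$ whose trace on $\gc\times\R$ belongs to $C_c^\infty(\gc\times\R)$. We first show that $\mathcal D$ is dense in $\cZ$. It suffices to approximate $\alpha(t)f(x)$ with $\alpha\in C_c^\infty(\R)$ and $f\in V_0\cap L^\infty(\Omega)$. The curve $\partial\gc$ has zero capacity in $\R^3$. Using logarithmic cut-offs around it, we may assume that $f|_\gc$ vanishes outside a compact set $K\subset\gc$. Choose $\zeta\in C_c^\infty(\R^3)$ with $\zeta=1$ near $K$ and $\operatorname{supp}\zeta\cap\partial\Omega\subset\gc$, and smooth $f_j\to f$ in $V$. Then $\alpha\,(\zeta f_j+(1-\zeta)f)$ lies in $\mathcal D$ and tends to $\alpha f$.

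Every function in $C_c^\infty(\gc\times\R)$ is the trace of an element of $\mathcal D$. Hence $P$ defines a positive distribution, that is, a Radon measure on $\gc\times\R$. It is supported in $\gc\times[0,T]$. By positivity and uniform approximation, $\du Pf=\int f\dd P$ whenever $f\in\cZ$ has a continuous, compactly supported trace.

Let $0\le\psi\in C_c^\infty(\R^4)$ have support disjoint from $(\partial\Omega\setminus\gc)\times\R$. For $f\in\cX$ with continuous trace,
\[
\int\psi|f|\dd P=\du P{\psi|f|}\le C_\psi\|f\|_\cX .
\]
Such $f$ are dense in $\cX$, so the trace extends to a continuous map $f\mapsto\tilde f$ into $L^1_{\rm loc}(P)$. For $f\in\mathcal D$ we have $\int|f|\dd P\le\|P\|_{\cZ'}\|f\|_\cZ$. The representation formula on $\cZ$ follows by density.

Suppose now that $f_j$ have continuous traces, are bounded in $\cX$, and converge to $f\in\cX$ in measure on $\Sigma$. Take $g_j\to f$ in $\cX$ with continuous traces. The sequence $\psi|f_j-g_j|$ is null, so $f_j\to\tilde f$ in $L^1_{\rm loc}(P)$ by (a). This shows that $\tilde f$ depends only on the trace on $\Sigma$. Applied to compositions and products of the $g_j$, it gives the commutation rules.

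Finally, $\psi\,(1-j|t-t_0|)^+$ is a null sequence, since the $H^{1/2}(\R)$ seminorm is invariant under dilations. So $P$ does not charge $\gc\times\{t_0\}$ for any $t_0$, and it is concentrated on $\Sigma$.
\end{proof}

In particular, $\int_\Sigma|\tilde f|\dd P\le\|P\|_{\cZ'}\|f\|_\cZ$ for $f\in\cZ$. Hence $gP\in\cZ'$ for every $g\in L^\infty(P)$.

\subsection{Assumptions}\label{assumptions}
The following hypotheses are those of \cite{BBR}.
\begin{description}
\item[Hypothesis (I).] $\fc\in C^1(\R)$, $\fc\ge c_1>0$, $\fc'$ is bounded, and $\fc'(r)r\ge0$ for all $r$. We put $\bar c:=\sup\fc\in(0,\infty]$.
\item[Hypothesis (II).] $\phi:\R\to[0,\infty]$ is convex and lower semicontinuous, and $\phi(0)=0$.
\item[Hypothesis (III).] For some $\nu>0$, the map $\cR:L^2(0,T;\mathbf Y')\to L^\infty(0,T;L^{2+\nu}(\gc)^3)$ sends weakly convergent sequences to strongly convergent ones, with $\cR(\boldsymbol\eta_j)\to\cR(\boldsymbol\eta)$ if $\boldsymbol\eta_j\weak\boldsymbol\eta$. In particular it is bounded on bounded sets. The choice $\cR=0$ is allowed.
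\item[Hypothesis (IV).] $\beta=\partial\widehat\beta$, where $\widehat\beta$ is proper, convex and lower semicontinuous, with domain in $[0,\infty)$.
\item[Hypothesis (V).] $k\ge0$, $\lambda,\sigma\in C^1(\R)$, and $k,\lambda',\sigma'$ are Lipschitz.
\end{description}
The volume force and the traction on $\Gamma_2$ are collected in one functional $\FF$. We assume
\begin{gather*}
h\in L^2(0,T;V')\cap L^1(0,T;H),\qquad \FF\in L^2(0,T;\WW'),\\
\te_0\in L^1(\Omega),\quad \ln\te_0\in H,\qquad \te_s^0\in L^1(\gc),\quad\ln\te_s^0\in H_c,\\
\uu_0\in\WW,\quad\phi(u_{0,\rN})\in L^1(\gc),\qquad \vv_0\in L^2(\Omega)^3,\qquad \chi_0\in V_c,\quad\widehat\beta(\chi_0)\in L^1(\gc).
\end{gather*}
The initial velocity $\vv_0$ plays no role if $\rho=0$.

\subsection{Statement of the main results}
Let $P=\cP(p)$ be one of the laws described above.

\begin{problem}\label{prob}
Find $(\te,\te_s,\uu,\chi,\xi,p,\zz)$ with the following properties.

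\emph{Regularity.} The temperatures are positive almost everywhere, and
\begin{gather*}
\te\in L^2(0,T;V)\cap L^\infty(0,T;L^1(\Omega)),\qquad \ln\te\in L^\infty(0,T;H),\\
\te_s\in L^2(0,T;V_c)\cap L^\infty(0,T;L^1(\gc)),\qquad \ln\te_s\in L^\infty(0,T;H_c),\\
\uu\in H^1(0,T;\WW),\qquad\rho\vv\in L^\infty(0,T;L^2(\Omega)^3),\\
\chi\in L^2(0,T;H^2(\gc))\cap L^\infty(0,T;V_c)\cap H^1(0,T;H_c),\qquad\xi\in L^2(\Sigma).
\end{gather*}
The functional $p\in\cZ'$ depends only on traces on $\Sigma$, and $P=\cP(p)\in\cZ'_+$. The velocity $\vv$ extends to an element of $\ZZ$. The functions $\ln(1+\te)$ and $\ln(1+\te_s)$ agree on $\Sigma$ with traces of elements of $\cX$. Thus Lemma~\ref{pos} defines $\tilde\vv$ and $\tilde\Theta$ as finite functions $P$-a.e. We require $\fc(\tilde\Theta)P\in\cZ'$ and $\zz\in L^\infty(P)^3$.

\emph{Equations.} We have $\uu(0)=\uu_0$ and $\chi(0)=\chi_0$, and \eqref{s6} holds a.e., with its Neumann condition. Let $q:=\fc'(\tilde\Theta)|\tilde\vv_\rT|P$, a finite signed measure. For all $\psi\in C^1(\overline{\Omega_T})$ and $\ww\in H^1(0,T;\WW)$ vanishing at $t=T$,
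\begin{align}
&\int_{\Omega_T}\!\big(-\ln\te\,\dt\psi+\nabla\te\cdot\nabla\psi-\psi\dive\vv\big)+\int_\Sigma k(\chi)\Theta\psi+\int_\Sigma\psi\dd q
=\int_0^T\!\du h\psi+\int_\Omega\psi(0)\ln\te_0,\label{w1}\\
&\int_\Sigma\big(-\ln\te_s\,\dt\psi+\nabla\te_s\cdot\nabla\psi-\psi\,\dt\lambda(\chi)-k(\chi)\Theta\psi\big)-\int_\Sigma\psi\dd q=\int_\gc\psi(0)\ln\te_s^0,\label{w2}\\
&\int_{\Omega_T}\big(-\rho\vv\cdot\dt\ww+\te\dive\ww\big)+\int_0^T\big(b(\vv,\ww)+a(\uu,\ww)\big)+\int_\Sigma\chi\uu\cdot\ww\notag\\
&\qquad\qquad+\du p{w_\rN}+\int_\Sigma\fc(\tilde\Theta)\,\zz\cdot\tilde\ww\dd P=\int_0^T\du\FF\ww+\rho\int_\Omega\vv_0\cdot\ww(0).\label{w3}
\end{align}

\emph{Contact and friction.} We have $\phi(u_\rN)\in L^1(\Sigma)$, and
\begin{gather}
\du p{f-u_\rN}\le\int_\Sigma\big(\phi(f)-\phi(u_\rN)\big)\quad\text{for all }f\in\cZ,\label{w4}\\
\zz\in\mathbf d(\tilde\vv)\quad P\text{-a.e.\ on }\Sigma.\label{w5}
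\end{gather}
Here $\uu$ and $\ww$ are extended in any way to elements of $H^1(\R;\WW)\subset\ZZ$.
\end{problem}

The assumptions of Sections~\ref{setup} and \ref{assumptions} are in force in both theorems.

\begin{maintheorem}[Quasistatic system, local memory]\label{th1}
Let $\rho=0$ and $\cP(p)=|\cR(p\nn)|+\kappa*p$, with $0\le\kappa\in\mathrm{BV}(0,T)$. If $\kappa\ne0$, suppose also that $\fc$ is bounded and that $\phi$ is nondecreasing, as is the case for $\phi=I_{(-\infty,0]}$. Then Problem~\ref{prob} has a solution.
\end{maintheorem}

\begin{maintheorem}[Dynamic system, exact Coulomb law]\label{th2}
Let $K_v$ be Lipschitz in $\Omega$. There is $c_*>0$, depending only on $\Omega$, $\Gamma_1$ and $K_v$, with the following property. If
\[
\rho>0,\qquad\phi=I_{(-\infty,0]},\qquad\cP(p)=p,\qquad\sup\fc<c_*,
\]
then Problem~\ref{prob} has a solution. The pressure $p$ is a nonnegative Radon measure, $u_\rN\le0$ on $\Sigma$, and $\tilde u_\rN=0$ holds $p$-a.e.
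\end{maintheorem}

\begin{remark}
If $\rho=0$ and $\kappa=0$, then $P\in L^\infty(0,T;L^{2+\nu}(\gc))$ and $q\in L^2(0,T;L^{4/3}(\gc))$. The tildes can be dropped, and \eqref{w1}--\eqref{w2} give $\ln\te\in H^1(0,T;V')$ and $\ln\te_s\in H^1(0,T;V_c')$. Problem~\ref{prob} is then the problem solved in \cite{BBR}, with $\boldsymbol\eta=p\nn$ and $\bmu=P\zz$.
\end{remark}

\begin{remark}
If $\te$, $\te_s$ and $\chi$ are deleted throughout, the proof of Theorem~\ref{th2} gives existence for the classical dynamic Signorini--Coulomb problem for a Kelvin--Voigt body in this geometry, with a constant coefficient $\fc<c_*$.
\end{remark}

We refer to the settings of Theorems~\ref{th1} and \ref{th2} as cases (Q) and (D).

\section{Approximation}\label{sec4}
\subsection{The approximate problem}
As in \cite{BBR}, we regularize the logarithm and the contact law. Let $0<\eps<\min\{1,1/c_1\}$, and let $\pi_\eps$ be the projection of $\R$ onto $[\eps,1/\eps]$. Define
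\[
L_\eps(r)=\int_1^r\frac{\dd s}{\pi_\eps(s)},\qquad \mathcal I_\eps(r)=\int_0^r sL'_\eps(s)\dd s,\qquad \ell(r)=\operatorname{sign}(r)\ln(1+|r|).
\]
The function $L_\eps$ is bi-Lipschitz and equals $\ln$ on $[\eps,1/\eps]$. Since $0<\ell'\le\min\{1,L_\eps'\}$,
\begin{equation}\label{ell}
|\ell(r)-\ell(r')|^2\le\big(L_\eps(r)-L_\eps(r')\big)\big(\ell(r)-\ell(r')\big),\qquad \mathcal I_\eps(r)\ge\tfrac12|r|-1 .
\end{equation}
For $r>0$ we also have $\mathcal I_\eps(\pi_\eps r)\le r+1$ and $|L_\eps(\pi_\eps r)|\le|\ln r|$.

Let $\phi_\eps$ be the Moreau--Yosida approximation of $\phi$, and put $\fc_\eps=\min\{\fc,1/\eps\}$. If $\fc$ is bounded we take $\eps$ so small that $\fc_\eps=\fc$. The map $\mathbf d_\eps(\vv)=\vv_\rT/\max\{|\vv_\rT|,\eps\}$ is monotone and Lipschitz, with
\begin{equation}\label{deps}
|\mathbf d_\eps(\vv)|\le1,\qquad\mathbf d_\eps(\vv)\cdot\vv\ge(|\vv_\rT|-\eps)^+ .
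\end{equation}
Below, $-\Delta$ is the weak Neumann Laplacian on $V$ or $V_c$, and $\du{\dive^*\te}\ww=\int_\Omega\te\dive\ww$.

\begin{problem}[$P_\eps$]
With the notation
\begin{equation}\label{abbr}
p=\phi_\eps'(u_\rN),\quad P=\cP(p),\quad \Pi=\fc_\eps(\Theta)P,\quad\bt=\Pi\,\mathbf d_\eps(\vv),\quad q=\fc'(\Theta)P|\vv_\rT|,
\end{equation}
solve, for $s=1$,
\begin{align}
\rho\,\dt\vv+\cB\vv+\cA\uu+s\bt&=\FF-s(\dive^*\te+\chi\uu+p\nn)&&\text{in }L^2(0,T;\WW'),\label{a1}\\
\dt\chi-\Delta\chi+\xi+\sigma'(\chi)&=-s\lambda'(\chi)\te_s-\tfrac s2|\uu|^2,\quad\xi\in\beta(\chi)&&\text{in }L^2(\Sigma),\label{a2}\\
\dt L_\eps(\te)-\Delta\te&=h+s\big(\dive\vv-k(\chi)\Theta-q\big)&&\text{in }L^2(0,T;V'),\label{a3}\\
\dt L_\eps(\te_s)-\Delta\te_s&=s\big(\dt\lambda(\chi)+k(\chi)\Theta+q\big)&&\text{in }L^2(0,T;V_c'),\label{a4}
\end{align}
with initial data $\uu_0$, $\vv_0$ (if $\rho>0$), $\chi_0$, $\pi_\eps\te_0$ and $\pi_\eps\te_s^0$.
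\end{problem}

The parameter $s\in[0,1]$ is used only in the existence proof. In every case $P\ge0$, because $\phi_\eps'\ge0$ when $\phi$ is nondecreasing.

\subsection{The approximate problem: global existence}
\begin{proposition}
Problem $(P_\eps)$ has a solution on $(0,T)$.
\end{proposition}

\begin{proof}
We use the Leray--Schauder theorem \cite[Thm.~11.6]{GT} in the following form. Let $E$ be a Banach space and $\mathcal T:E\times[0,1]\to E$ a continuous compact map, with $\mathcal T(\cdot,0)$ constant. If the fixed points of the maps $\mathcal T(\cdot,s)$ are uniformly bounded, then $\mathcal T(\cdot,1)$ has a fixed point. We take
\[
E=L^2(0,T;H^{3/4}(\Omega))\times L^2(0,T;L^4(\gc))\times C([0,T];L^2(\gc)^3)\times C([0,T];L^4(\gc)).
\]
Given $(\bar\te,\bar\te_s,\bar\uu,\bar\chi)\in E$, put $\bar\Theta=\bar\te-\bar\te_s$ and define $\bar p,\bar P,\bar\Pi$ by \eqref{abbr}. On bounded sets of $E$ these three functions are bounded in $L^\infty(0,T;H_c)$. The first two depend continuously on the datum in that space, and $\bar\Pi$ does so in $L^2(\Sigma)$.

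\emph{Step 1.} Solve \eqref{a1} with $\bt=\bar\Pi\,\mathbf d_\eps(\vv)$ and with barred quantities on the right-hand side. The map $\vv\mapsto\bar\Pi\,\mathbf d_\eps(\vv)$ is monotone and Lipschitz from $\WW$ to $\WW'$. The standard theory of monotone equations gives a unique solution $\uu\in H^1(0,T;\WW)$. Testing the difference of two equations by the difference of the velocities shows that $\uu$ is a Lipschitz function of $s\bar\Pi\in L^2(\Sigma)$ and of the right-hand side in $L^2(0,T;\WW')$.

\emph{Step 2.} Solve \eqref{a2} with this $\uu$ and with $\bar\te_s$. The operator $-\Delta+\beta$ is the subdifferential in $H_c$ of $J(\chi)=\int_\gc(\frac12|\nabla\chi|^2+\widehat\beta(\chi))$, and
\begin{equation}\label{ellchi}
\|\chi\|_{H^2(\gc)}+\|\xi\|_{H_c}\le C\big(1+\|\chi\|_{H_c}+\|-\Delta\chi+\xi\|_{H_c}\big).
\end{equation}
If $\bar\te_s$ is bounded, \eqref{a2} is a Lipschitz perturbation of a gradient flow and has a unique strong solution \cite[Ch.~III]{Bre}. Testing by $\dt\chi$ gives
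\[
\tfrac12\|\dt\chi\|_{H_c}^2+\tfrac{\mathrm d}{\mathrm dt}J(\chi)\le C(1+\|\bar\te_s\|_{L^4}^2)(1+\|\chi\|_{V_c}^2)+C\|\uu\|_\WW^4 .
\]
So $\chi$ is bounded in $H^1(0,T;H_c)\cap L^\infty(0,T;V_c)$ on bounded sets of $E$. On such sets, two solutions satisfy
\[
\tfrac{\mathrm d}{\mathrm dt}\|\chi_1-\chi_2\|_{H_c}^2\le C(1+\|\bar\te_{s,1}\|_{L^4}^2)\|\chi_1-\chi_2\|_{H_c}^2+C\|\bar\te_{s,1}-\bar\te_{s,2}\|_{L^4}^2+C\|\uu_1-\uu_2\|_\WW^2+C|s_1-s_2|^2 .
\]
These estimates give existence for general $\bar\te_s$ by truncation, as well as uniqueness and continuous dependence.

\emph{Step 3.} Solve \eqref{a3}--\eqref{a4} with $\vv$ and $\chi$ from Steps 1 and 2, and with $\bar\Theta,\bar P$ in place of $\Theta,P$. The surface terms are bounded in $L^2(0,T;L^{4/3}(\gc))$. Since $L_\eps$ is bi-Lipschitz, there is a unique solution with $L_\eps(\te)\in L^2(0,T;V)\cap H^1(0,T;V')$, bounded in terms of the right-hand side \cite{DS}. The same holds on $\gc$. By the Aubin--Lions lemma and interpolation, $(\te,\te_s)$ ranges in a compact subset of the first two factors of $E$. By uniqueness it converges there whenever the right-hand sides converge weakly.

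The map $\mathcal T:(\bar\te,\bar\te_s,\bar\uu,\bar\chi,s)\mapsto(\te,\te_s,\uu|_\gc,\chi)$ is therefore continuous and compact, and it is constant for $s=0$. Its fixed points are bounded by the first estimate below, which is uniform in $s$.
\end{proof}

\subsection{A priori estimates}
All constants in this section are independent of $\eps$.

\paragraph{First a priori estimate.}
Test \eqref{a1}--\eqref{a4} by $\vv$, $\dt\chi$, $\te$ and $\te_s$, and add. The identity $\du{\dt L_\eps(\te)}\te=\frac{\mathrm d}{\mathrm dt}\int_\Omega\mathcal I_\eps(\te)$ holds because $\te$ is a Lipschitz function of $L_\eps(\te)\in L^2(0,T;V)\cap H^1(0,T;V')$. The terms with $\dive\vv$ and $\lambda'$ cancel, and we obtain
\[
\mathcal E'+\|\nabla\te\|_{L^2}^2+\|\nabla\te_s\|_{L^2}^2+b(\vv,\vv)+\|\dt\chi\|_{H_c}^2+s\!\int_\gc\!\big(k(\chi)\Theta^2+q\Theta+\bt\cdot\vv\big)
=\du h\te+\du\FF\vv-\!\int_\gc\!\sigma'(\chi)\dt\chi,
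\]
where
\[
\mathcal E=\int_\Omega\Big(\mathcal I_\eps(\te)+\frac\rho2|\vv|^2\Big)+\frac12a(\uu,\uu)+J(\chi)+\int_\gc\Big(\mathcal I_\eps(\te_s)+s\phi_\eps(u_\rN)+\frac s2\chi|\uu|^2\Big).
\]
All terms multiplied by $s$ are nonnegative, and $\mathcal E(0)\le C$. Since $\widehat\beta$ has an affine minorant, adding $C(1+\|\chi\|_{H_c}^2)$ to $\mathcal E$ makes it coercive in $\chi$. We use \eqref{ell}, the bound $\du h\te\le C\|h\|_{V'}(\|\nabla\te\|_{L^2}+\|\te\|_{L^1})$ and Gronwall's lemma to get
\begin{equation}\label{e1}
\begin{aligned}
&\|\te\|_{L^2(0,T;V)\cap L^\infty(0,T;L^1)}+\|\te_s\|_{L^2(0,T;V_c)\cap L^\infty(0,T;L^1)}+\|\uu\|_{H^1(0,T;\WW)}\\
&\qquad+\rho\|\vv\|_{L^\infty(0,T;L^2)}+\|\chi\|_{H^1(0,T;H_c)\cap L^\infty(0,T;V_c)}\le C .
\end{aligned}
\end{equation}
From now on $s=1$. We then also have
\begin{equation}\label{e2}
\sup_{t\in[0,T]}\int_\gc\phi_\eps(u_\rN(t))+\int_\Sigma\bt\cdot\vv\le C .
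\end{equation}

\paragraph{Second a priori estimate.}
By \eqref{ellchi} and comparison in \eqref{a2}, $\chi$ is bounded in $L^2(0,T;H^2(\gc))$ and $\xi$ in $L^2(\Sigma)$. Hence $\dt\lambda(\chi)$ is bounded in $L^1(0,T;H_c)$. Test \eqref{a3} by $L_\eps(\te)$ and \eqref{a4} by $L_\eps(\te_s)$, and add. The gradient terms are nonnegative, and so is $(k(\chi)\Theta+q)(L_\eps(\te)-L_\eps(\te_s))$. Since $h\in L^1(0,T;H)$,
\begin{equation}\label{e3}
\|L_\eps(\te)\|_{L^\infty(0,T;H)}+\|L_\eps(\te_s)\|_{L^\infty(0,T;H_c)}\le C .
\end{equation}

\paragraph{Third a priori estimate.}
In case (Q), test \eqref{a1} by $f\nn$ with $f\in V_0$. The friction term drops out, so $p$ is bounded in $L^2(0,T;V_0')$. By comparison, $\bt$ is then bounded in $L^2(0,T;\WW')$.

In both cases, \eqref{e2} and $\frac\eps2|\phi'_\eps|^2\le\phi_\eps$ now give $\|P\|_{L^2(\Sigma)}\le C\eps^{-1/2}$. The function $\fc(\Theta)$ is bounded in $L^2(\Sigma)$. Using \eqref{deps} and \eqref{e2}, we conclude that
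\begin{equation}\label{e4}
\eps\int_\Sigma\Pi\le C\eps^{1/2},\qquad\|q\|_{L^1(\Sigma)}\le C\int_\Sigma\Pi|\vv_\rT|\le C .
\end{equation}

\paragraph{Fourth a priori estimate.}
We estimate time translates, following \cite{AL}. Extend $\te$ and $\te_s$ evenly and $2T$-periodically in time, and take norms over one period. Let $f=\ell(\te)$, and let $f_K$ be its truncation at the levels $\pm K$, where $K\ge1$. The derivative $\dt L_\eps(\te)$ is the sum of a term bounded in $L^2(0,T;V')$ and of the surface term $-q$. Writing $D_\delta L_\eps(\te)$ as the integral of this derivative, we get
\[
\|D_\delta f_K\|_{L^2}^2\le\iint D_\delta L_\eps(\te)\,D_\delta f_K\le C\delta\big(\|f\|_{L^2(0,T;V)}+K\|q\|_{L^1(\Sigma)}\big)\le CK\delta .
\]
Also $\|f-f_K\|^2_{L^2}\le K^{-2}\|f\|_{L^4}^4\le CK^{-2}$, since $|\ell(r)|^4\le Cr^2$. The same argument applies to $\te_s$. Choosing $K=\delta^{-1/3}$ gives
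\begin{equation}\label{e5}
\|D_\delta\ell(\te)\|_{L^2}^2+\|D_\delta\ell(\te_s)\|_{L^2}^2\le C\delta^{2/3}\qquad(0<\delta\le1).
\end{equation}

\paragraph{Fifth a priori estimate.}
In the bulk we need a full half derivative in time. The next lemma provides it from the interior equation alone. Its linear case $y=f$ is classical, see \cite{Cos}.

\begin{lemma}\label{half}
Let $\mathbb T$ be $\R$ or a circle, and define $[f]$ by the first expression in \eqref{semi}, with $\mathbb T$ in place of $\R$. Let $y\in L^2(\mathbb T;H)^m$ and $f\in L^2(\mathbb T;V)^m$. Suppose that $\dt y\in L^2(\mathbb T;H^{-1}(\Omega))^m$ and that $|D_\delta f|^2\le D_\delta y\cdot D_\delta f$ a.e., for every $\delta>0$. Then, for every $\mu>0$,
\[
\mu^{1/2}[f]\le C_\Omega\big(\mu\|\dt y\|_{L^2(\mathbb T;H^{-1}(\Omega))}+\|f\|_{L^2(\mathbb T;V)}\big),
\]
where $C_\Omega$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
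By rescaling time we may take $\mu=1$. Write $\dt y=\dive G$ with $\|G\|_{L^2}\le C\|\dt y\|_{L^2(\mathbb T;H^{-1})}$. Then $D_\delta y=\delta\dive G_\delta$, where $G_\delta(t)$ is the mean of $G$ over $(t,t+\delta)$.

Let $d=\dist(\cdot,\partial\Omega)$, $r=\sqrt\delta$ and $\zeta=\min\{1,(d/r-1)^+\}$. On the support of $\nabla\zeta$ we have $r\le d\le2r$, and so $\delta|\nabla\zeta|\le d$. Testing by $\zeta^2D_\delta f$ and using Young's inequality,
\begin{equation}\label{h1}
\iint\zeta^2|D_\delta f|^2\le2\delta\Big|\iint\zeta^2G_\delta:\nabla D_\delta f\Big|+4\iint_{\{d\le2r\}}d^2|G|^2 .
\end{equation}
By Plancherel's theorem in time, the first term on the right is at most
\[
2\int\frac{|e^{i\omega\delta}-1|^2}{|\omega|}\,\|\hat G(\omega)\|_{L^2(\Omega)}\|\nabla\hat f(\omega)\|_{L^2(\Omega)}\dd\omega .
\]
On a circle this is a sum over the nonzero frequencies. Its integral against $\dd\delta/\delta^2$ is at most $2\pi\|G\|_{L^2}\|\nabla f\|_{L^2}$.

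It remains to treat the boundary layer. Hardy's inequality $\int_0^\infty|g|^2\le4\int_0^\infty x^2|g'|^2$, applied after a cut-off, gives
\[
\int_0^l|g|^2\le C\int_0^{2l}x^2|g'|^2+C\int_l^{2l}|g|^2 .
\]
Use this on vertical segments in finitely many Lipschitz charts of $\partial\Omega$, with $l$ a large fixed multiple of $r$. For $r\le r_0(\Omega)$ we obtain
\begin{equation}\label{h2}
\iint|D_\delta f|^2\le C\iint_{\{d>2r\}}|D_\delta f|^2+C\iint_{\{d\le Cr\}}d^2|\nabla f|^2 .
\end{equation}
Insert \eqref{h1} in \eqref{h2} and integrate against $\dd\delta/\delta^2$ over $(0,r_0^2)$. The weighted terms are controlled by $\int_{d^2/C^2}^\infty d^2\delta^{-2}\dd\delta=C^2$. The range $\delta>r_0^2$ contributes at most $4r_0^{-2}\|f\|_{L^2}^2$.
\end{proof}

By \eqref{a3} and \eqref{e1}, $\dt L_\eps(\te)$ is bounded in $L^2(0,T;H^{-1}(\Omega))$, because the surface terms vanish on $H^1_0(\Omega)$. By \eqref{ell}, the lemma applies to the periodic extensions of $y=L_\eps(\te)$ and $f=\ell(\te)$. After multiplication by a cut-off in time equal to $1$ on $[0,T]$, the function $\ell(\te)$ is thus bounded in $\cX$.

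Multiply $\ell(\te_s)$ by the same cut-off, and extend it from $\gc$ to $\R^2$ by a linear operator bounded on both $L^2$ and $H^1$. Call the result $g$. By \eqref{e1} and \eqref{e5}, it is bounded in $L^2(\R;H^1(\R^2))\cap H^{1/4}(\R;L^2(\R^2))$. Let $(\eta,\omega)$ be the Fourier variables of $(x_1,x_2,t)$ and put $\varsigma=(1+|\omega|+|\eta|^2)^{1/2}$. The function with transform $e^{-\varsigma|x_3|}\hat g$ has trace $g$, and its squared $\cX$-norm is at most $C\int\varsigma|\hat g|^2\le C$. We have proved that
\begin{equation}\label{e6}
\ell(\te)\text{ and }\ell(\te_s)\text{ agree on $\Sigma$ with traces of functions bounded in }\cX .
\end{equation}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec5}
We now attach the index $\eps$ to the approximate solutions. We let $\eps\to0$ along a sequence, and do not relabel subsequences.

\subsection{Compactness}\label{comp}
We may assume that $\te_\eps,\te_{s,\eps},\uu_\eps,\chi_\eps,\xi_\eps$ converge weakly to $\te,\te_s,\uu,\chi,\xi$ in the Hilbert spaces in which they were bounded above. Put
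\[
\UU_\eps:=\uu_\eps-\uu,\qquad\ww_\eps:=\vv_\eps-\vv=\dt\UU_\eps .
\]
Then $\UU_\eps(t)\weak0$ in $\WW$ for every $t$. By Ascoli's theorem, $\UU_\eps\to0$ uniformly in time in $L^2(\Omega)$ and in $L^r(\gc)$ for $r<4$. Likewise $\chi_\eps\to\chi$ in $C([0,T];L^r(\gc))$ for $r<\infty$. By Fatou's lemma and \eqref{e2},
\begin{equation}\label{fatou}
\int_\gc\phi(u_\rN(t))\le\liminf_{\eps\to0}\int_\gc\phi_\eps(u_{\eps,\rN}(t))\le C\qquad\text{for all }t\in[0,T].
\end{equation}

By \eqref{e1} and \eqref{e5}, $\ell(\te_\eps)$ and $\ell(\te_{s,\eps})$ are relatively compact in $L^2$. So we may assume that the temperatures converge a.e. Interpolation in \eqref{e1} bounds them in $L^{8/3}$ of space-time. Hence they converge strongly in $L^2$ and, by a further interpolation,
\begin{equation}\label{ctheta}
\te_\eps\to\te\ \text{ in }L^2(0,T;L^r(\gc))\ \ (r<4),\qquad\te_{s,\eps}\to\te_s\ \text{ in }L^2(0,T;L^r(\gc))\ \ (r<\infty).
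\end{equation}
Almost everywhere, $L_\eps(\te_\eps)$ tends to $\ln\te$ where $\te>0$, and to $-\infty$ elsewhere. Thus \eqref{e3} implies that $\te>0$ a.e.\ and that $L_\eps(\te_\eps)\to\ln\te$ weakly$^*$ in $L^\infty(0,T;H)$. The same holds for $\te_s$.

These convergences and the maximal monotonicity of $\beta$ give \eqref{s6}. The momentum balance reads
\begin{equation}\label{mom}
\rho\,\dt\vv_\eps+\cB\vv_\eps+\cA\uu_\eps+\rr_\eps=\FF_\eps,\qquad\rr_\eps:=p_\eps\nn+\bt_\eps,
\end{equation}
where $\FF_\eps:=\FF-\dive^*\te_\eps-\chi_\eps\uu_\eps$ converges \emph{strongly} in $L^2(0,T;\WW')$ to $\FF_0:=\FF-\dive^*\te-\chi\uu$.

The following lemma handles the dependence of friction on temperature.

\begin{lemma}\label{prod}
Let $P_j\in\cZ'_+$ converge strongly to $P$ in $\cZ'$. Let $y_j$ be bounded in $\cX^m$ and converge to $y\in\cX^m$ in measure on $\Sigma$. If $G:\R^m\to\R$ is bounded and continuous, then $G(\tilde y_j)P_j\to G(\tilde y)P$ strongly in $\cZ'$.
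\end{lemma}

\begin{proof}
Let $\|f_j\|_\cZ\le1$. We must show that $\du{G(\tilde y_j)P_j-G(\tilde y)P}{f_j}\to0$. For $K\ge1$ choose a Lipschitz function $G_K$ with $|G_K|\le\sup|G|$ and with $|G_K-G|\le1/K$ on the ball of radius $K^2$. The function $S_K(y,r)=G_K(y)\max\{-K,\min\{r,K\}\}$ is Lipschitz and vanishes for $r=0$. Moreover,
\[
|G(y)r-S_K(y,r)|\le Ce_K(y,r),\qquad e_K(y,r):=(|r|-K)^++\frac{|r|}K+\min\Big\{|r|,\frac{|y|}K\Big\}.
\]
For fixed $K$, the sequence $S_K(y_j,f_j)-S_K(y,f_j)$ is null. By Lemma~\ref{pos} and the strong convergence of $P_j$,
\[
\limsup_j\big|\du{G(\tilde y_j)P_j-G(\tilde y)P}{f_j}\big|\le C\sup_j\du P{e_K(y_j,f_j)+e_K(y,f_j)} .
\]
The functions $e_K$ are uniformly Lipschitz, vanish for $r=0$, and satisfy $e_K\le(r^2+|r|+|y|)/K$. So for any choice $j=j(K)$, the test functions on the right form a null sequence as $K\to\infty$. By Lemma~\ref{pos}(a), the supremum tends to $0$.
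\end{proof}

\begin{lemma}\label{coef}
If $P_\eps\to P$ strongly in $\cZ'$, then
\begin{equation}\label{ccoef}
\Pi_\eps\to\Pi:=\fc(\tilde\Theta)P\quad\text{and}\quad\fc'(\Theta_\eps)P_\eps\to\fc'(\tilde\Theta)P\qquad\text{strongly in }\cZ'.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{prod} to the extensions in \eqref{e6} and to a weak limit point of them in $\cX^2$, with $G(y_1,y_2)=\fc'(\ell^{-1}(y_1)-\ell^{-1}(y_2))$. This gives the second claim. If $\fc$ is bounded, the first follows in the same way. Otherwise we are in case (Q) with $\kappa=0$. Then $P_\eps\to P$ in $L^\infty(0,T;L^{2+\nu}(\gc))$ by Hypothesis (III), and \eqref{ctheta} gives $\Pi_\eps\to\Pi$ in $L^2(0,T;L^{4/3}(\gc))$.
\end{proof}

The main step of the paper is the following.

\begin{proposition}\label{strong}
Under the assumptions of either theorem, along a subsequence and for suitable extensions of the velocities to $t\in\R$,
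\[
p_\eps\weak p\ \text{ in }\cZ',\qquad P_\eps\to P=\cP(p)\ \text{ in }\cZ',\qquad\vv_\eps\to\vv\ \text{ in }\ZZ,
\]
and the contact law \eqref{w4} holds.
\end{proposition}

\subsection{Strong convergence in the quasistatic case}
Here $\cZ=L^2(\R;V_0)$, and we extend all functions by zero. By the third estimate we may assume that $p_\eps\weak p$ in $\cZ'$ and $\bt_\eps\weak\bt$ in $\ZZ'$. Then $P_\eps\weak P:=\cP(p)$, and so $P\in\cZ'_+$. Subtracting from \eqref{mom} its weak limit gives
\begin{equation}\label{q1}
\cB\ww_\eps+\cA\UU_\eps+(p_\eps-p)\nn+\bt_\eps-\bt=\FF_\eps-\FF_0 .
\end{equation}

\paragraph{Step 1: displacements and pressures.}
Since $\UU_\eps(0)=0$, we have $\kappa*\ww_\eps=\kappa(0+)\UU_\eps+(\mathrm d\kappa)*\UU_\eps$. Restrict \eqref{q1} to test functions $f\nn$ and convolve with $\kappa$. Together with Hypothesis (III), this gives
\begin{equation}\label{q2}
\|P_\eps-P\|_{L^2(0,t;V_0')}\le C\|\UU_\eps\|_{L^2(0,t;\WW)}+o(1)\qquad(0\le t\le T).
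\end{equation}
Now test \eqref{q1} by $\UU_\eps$ on $(0,t)$. The terms with $p$, $\bt$ and $\FF_\eps-\FF_0$ tend to zero. By convexity, $-p_\eps U_{\eps,\rN}\le\phi(u_\rN)-\phi_\eps(u_{\eps,\rN})$. By \eqref{fatou}, the integral of the right-hand side has nonpositive upper limit. Therefore
\[
\frac{C_b}2\|\UU_\eps(t)\|_\WW^2\le\int_0^t\du{\Pi_\eps}{|\UU_\eps|}+o(1).
\]
The sequence $\mathbf 1_{(0,t)}|\UU_\eps|$ is null. If $\kappa=0$, then $P_\eps$ and $\Pi_\eps$ converge strongly, so the integral tends to zero. If $\kappa\ne0$, then $\Pi_\eps\le\bar cP_\eps$. By Lemma~\ref{pos}(a) and \eqref{q2}, the integral is at most
\[
\bar c\int_0^t\du{P_\eps-P}{|\UU_\eps|}+o(1)\le C\int_0^t\|\UU_\eps\|_\WW^2+o(1).
\]
This is \eqref{idea}. In both cases, Fatou's lemma shows that the bounded function $E(t)=\limsup_\eps\|\UU_\eps(t)\|_\WW^2$ satisfies $E(t)\le C\int_0^tE$. Hence $E=0$, and $\uu_\eps\to\uu$ in $L^2(0,T;\WW)$.

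By \eqref{q2}, $P_\eps\to P$ strongly, so \eqref{ccoef} holds. We can also pass to the limit in
\[
\du{p_\eps}{f-u_{\eps,\rN}}\le\int_\Sigma\big(\phi(f)-\phi_\eps(u_{\eps,\rN})\big),
\]
which gives \eqref{w4}.

\paragraph{Step 2: velocities.}
Testing \eqref{q1} by $\ww_\eps$ and using $\int_0^Ta(\UU_\eps,\ww_\eps)\ge0$, we get
\[
C_b\|\ww_\eps\|_\ZZ^2\le\du{p_\eps}{v_\rN-v_{\eps,\rN}}+\du{\bt_\eps}{\vv-\vv_\eps}+o(1).
\]
By \eqref{w4}, for a.e.\ $t$ the functional $p(t)$ is a subgradient of $f\mapsto\int_\gc\phi(f)$ on $V_0$ at $u_\rN(t)$. The chain rule for convex functionals \cite[Lemme~3.3]{Bre} and \eqref{fatou} yield
\[
\du p{v_\rN}=\int_\gc\big(\phi(u_\rN(T))-\phi(u_{0,\rN})\big)\le\liminf_{\eps\to0}\du{p_\eps}{v_{\eps,\rN}} .
\]
So the normal term has nonpositive upper limit. By \eqref{deps}, \eqref{e4} and \eqref{ccoef},
\[
\du{\bt_\eps}{\vv-\vv_\eps}\le\du{\Pi}{|\vv_\rT|}-\du\Pi{|\vv_{\eps,\rT}|}+o(1).
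\]
This too has nonpositive upper limit, since $\ww\mapsto\du\Pi{|\ww_\rT|}$ is a continuous seminorm on $\ZZ$. Hence $\ww_\eps\to0$ in $\ZZ$, and Proposition~\ref{strong} is proved in case (Q).

\subsection{Strong convergence in the dynamic case}
Here $P_\eps=p_\eps=\eps^{-1}u_{\eps,\rN}^+$, and $u_\rN\le0$ on $\Sigma$ by \eqref{fatou}. We assume $\bar c\le1$, so that
\begin{equation}\label{cone}
|\bt_\eps|\le\bar c\,p_\eps,\qquad|\rr_\eps|\le2p_\eps .
\end{equation}
We shall need a pointwise bound for the kernel of $\cB^{-1}$. It follows from the usual duality argument for Green and Neumann functions, cf.\ \cite{CK}.

\begin{lemma}\label{kernel}
Let $K_v$ be Lipschitz. Let $S\subset\gc$ be a closed square of diameter less than $\min\{1,\dist(S,\partial\Omega\setminus\gc)\}$.
\begin{enumerate}
\item[(a)] The map $\mathbf g\mapsto(\cB^{-1}\mathbf g)|_S$ is compact from $L^2(\Omega)^3$ to $C(S)^3$.
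\item[(b)] There is a matrix kernel $N$, continuous on $S\times S$ off the diagonal, such that
\[
|N(x,y)|\le\frac{C_N}{|x-y|},\qquad(\cB^{-1}\bmu)(x)=\int_SN(x,y)\bmu(y)\dd y\quad\text{for a.e.\ }x\in S,
\]
for every surface density $\bmu\in L^2(S)^3$. The constant $C_N$ depends only on $\Omega$, $\Gamma_1$ and $K_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in S$ and $r\le\operatorname{diam}S$, the set $B_r^+(x)=B_r(x)\cap\Omega$ is a half-ball. Suppose that $-\dive(K_v\mathbf e(\ww))=\mathbf g$ there, with zero traction on the flat part. The local $H^2$ estimate for coercive systems with Lipschitz coefficients \cite[Thm.~4.18]{McL}, Caccioppoli's inequality and the embedding $H^2\subset C^{0,1/2}$ give, after scaling,
\begin{equation}\label{reg}
\sup_{B^+_{r/2}(x)}|\ww|+r^{1/2}|\ww|_{C^{0,1/2}(B^+_{r/2}(x))}\le C\big(r^{-1/2}\|\ww\|_{L^6(B_r^+(x))}+r^{1/2}\|\mathbf g\|_{L^2(B_r^+(x))}\big).
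\end{equation}
Here $C$ depends only on $K_v$. This proves (a).

Let $x\ne y$ be in $S$ and $r=|x-y|/2$. Let $\bmu$ be supported in $S\cap B_{r/2}(y)$, and let $\mathbf g\in L^2(\Omega)^3$ be supported in $B_r^+(x)$. By \eqref{reg} at $y$ and the boundedness of $\cB^{-1}:L^{6/5}\to L^6$,
\[
\Big|\int_\Omega\mathbf g\cdot\cB^{-1}\bmu\Big|=\Big|\int_S\bmu\cdot\cB^{-1}\mathbf g\Big|\le Cr^{-1/2}\|\bmu\|_{L^1}\|\mathbf g\|_{L^{6/5}} .
\]
Thus $\|\cB^{-1}\bmu\|_{L^6(B_r^+(x))}\le Cr^{-1/2}\|\bmu\|_{L^1}$. For $\ww=\cB^{-1}\bmu$, the left-hand side of \eqref{reg} is therefore at most $Cr^{-1}\|\bmu\|_{L^1}$. So near $(x,y)$ the distribution kernel of $\cB^{-1}$ is a function bounded by $C/r$ and uniformly H\"older continuous in the first variable. By symmetry it is H\"older continuous in the second as well. This defines $N$ off the diagonal.

To exclude a contribution from the diagonal, divide $S$ into squares $S_i$ of side $l$. Expand $\int_S\bmu'\cdot(\cB^{-1}\bmu-N\bmu)$, for $\bmu,\bmu'\in L^2(S)^3$, over pairs of squares. Pairs that do not touch contribute zero. Every other pair contributes at most $Cl\|\bmu'\|_{L^2(S_i)}\|\bmu\|_{L^2(S_j)}$. For $\cB^{-1}$ this follows from $L^{4/3}(\gc)^3\subset\WW'$ and H\"older's inequality, and for $N$ from Schur's test. The total is at most $Cl\|\bmu'\|_{L^2}\|\bmu\|_{L^2}$, which tends to zero with $l$.
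\end{proof}

\paragraph{Step 1: bounds in $\ZZ$ and $\ZZ'$.}
For $t>T$, continue $\vv_\eps$ as the solution of $\rho\,\dt\vv+\cB\vv=0$. For $t<0$, put $\vv_\eps(t)=\vv^0(-t)$, where $\vv^0$ solves the same equation with $\vv^0(0)=\vv_0$. Extend $\rr_\eps$ by zero. By \eqref{e1}, $\vv_\eps$ is bounded in $L^2(\R;\WW)$, and
\begin{equation}\label{line}
\rho\,\dt\vv_\eps+\cB\vv_\eps+\rr_\eps=\mathbf 1_{(0,T)}(\FF_\eps-\cA\uu_\eps)+2\,\mathbf 1_{(-\infty,0)}\cB\vv^0(-\,\cdot\,)\qquad\text{on }\R .
\end{equation}
Since $\rr_\eps$ vanishes on $H_0^1(\Omega)^3$, the derivative $\dt\vv_\eps$ is bounded in $L^2(\R;H^{-1}(\Omega))^3$. By Lemma~\ref{half}, $\vv_\eps$ is bounded in $\ZZ$. By Plancherel's theorem, $\dt$ maps $\ZZ$ into $\ZZ'$, with
\begin{equation}\label{skew}
\rho\|\dt\ww\|_{\ZZ'}\le\|\ww\|_\ZZ,\qquad\du{\dt\ww}\ww=0 .
\end{equation}
Hence $\rr_\eps$ is bounded in $\ZZ'$. Since $\du{p_\eps}f=\du{\rr_\eps}{f\nn}$, we may assume that
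\[
\vv_\eps\weak\vv\ \text{ in }\ZZ,\qquad\rr_\eps\weak\rr\ \text{ in }\ZZ',\qquad p_\eps\weak p\ \text{ in }\cZ',\qquad p\in\cZ'_+ .
\]
By the Aubin--Lions lemma, $\ww_\eps\to0$ in $L^2(\Omega\times(0,T'))$ for every $T'<\infty$, and therefore also in $L^2(\Sigma)$. By \eqref{e1} and Ascoli's theorem, $\ww_\eps(t)\weak0$ in $L^2(\Omega)^3$, uniformly for $t\in[0,T]$.

\paragraph{Step 2: displacements.}
Let $S$ be as in Lemma~\ref{kernel}. Let $0\le\zeta\in C_c^\infty(\R^3)$ satisfy $\operatorname{supp}\zeta\cap\partial\Omega\subset S$. Put
\[
E(t):=\limsup_{\eps\to0}\|\zeta\UU_\eps(t)\|_\WW,\qquad E_1(t):=\int_0^tE .
\]
We show that $E=0$ if $\bar c$ is below a threshold independent of $S$ and $\zeta$.

The commutator $[\cB,\zeta]\ww:=\cB(\zeta\ww)-\zeta\cB\ww$ is of first order, and hence compact from $\WW$ to $(V^3)'$. The same holds for $[\cA,\zeta]$. By Ehrling's inequality, $[\cB,\zeta]\ww_\eps$ and $[\cA,\zeta]\UU_\eps$ tend to zero strongly in $L^2(0,T;(V^3)')$.

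\emph{An energy inequality.} Fix $t\in(0,T]$ and test \eqref{mom} by $\zeta^2\UU_\eps$ on $(0,t)$. The inertial term equals
\[
\rho\int_\Omega\zeta^2\vv_\eps(t)\cdot\UU_\eps(t)-\rho\int_0^t\!\!\int_\Omega\zeta^2\vv_\eps\cdot\ww_\eps=o(1).
\]
The viscous term is $\frac12b(\zeta\UU_\eps(t),\zeta\UU_\eps(t))+o(1)$. The elastic term is $\int_0^ta(\zeta\UU_\eps,\zeta\UU_\eps)+o(1)$, and the load term is $o(1)$. Finally $p_\eps U_{\eps,\rN}\ge0$, because $u_\rN\le0$. Thus, by \eqref{cone},
\begin{equation}\label{d1}
\frac{C_b}2\|\zeta\UU_\eps(t)\|_\WW^2\le\bar c\int_0^t\!\!\int_S\zeta p_\eps(s)\,|\zeta\UU_\eps(s)|\dd x\dd s+o(1).
\end{equation}
We shall bound $|\zeta\UU_\eps(s)|$ by a function that does not depend on $s\in[0,t]$. The pressure then enters \eqref{d1} only through
\[
m_\eps:=\zeta\int_0^tp_\eps\dd s\ \ge0 .
\]

\emph{The integrated equation.} Let $\II_\eps(s)=\int_0^s\rr_\eps$. Integration of \eqref{mom} gives
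\[
\II_\eps(s)=\rho(\vv_0-\vv_\eps(s))+\cB(\uu_0-\uu_\eps(s))+\int_0^s(\FF_\eps-\cA\uu_\eps).
\]
So $\II_\eps(s)$ is bounded and converges weakly in $\WW'$ to some $\II(s)$, uniformly in $s$. Subtracting the limit and multiplying by $\zeta$, we find in $(V^3)'$
\begin{equation}\label{d2}
\cB(\zeta\UU_\eps(s))+\zeta\big(\rho\ww_\eps(s)+\II_\eps(s)-\II(s)\big)=\int_0^s\GG_\eps,
\end{equation}
where
\[
\GG_\eps=-\cA(\zeta\UU_\eps)+\zeta(\FF_\eps-\FF_0)+[\cB,\zeta]\ww_\eps+[\cA,\zeta]\UU_\eps .
\]
The last three terms tend to zero strongly in $L^2(0,T;(V^3)')$. For $f\in V$ we have $\du{m_\eps}f=\du{\II_\eps(t)}{\zeta f\nn}$. Hence $m_\eps$ converges weakly in $V'$ to some $m$, and it is bounded in $L^1(S)$. Test \eqref{d2} at $s=t$ by $f\nn$, and note that $\zeta\ww_\eps(t)\to0$ strongly in $(V^3)'$. This gives
\begin{equation}\label{d3}
\limsup_{\eps\to0}\|m_\eps-m\|_{V'}\le M_bE(t)+M_aE_1(t).
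\end{equation}
Put $j_\eps:=\int_0^t|\cB^{-1}\GG_\eps|\dd s\in V$. For each $s$, $\cB^{-1}\cA(\zeta\UU_\eps(s))$ tends to zero weakly in $\WW$, hence strongly in $L^2(\Omega)^3$. So $j_\eps\to0$ in $H$ by dominated convergence, and
\begin{equation}\label{d4}
j_\eps\weak0\ \text{ in }V,\qquad\limsup_{\eps\to0}\|j_\eps\|_V\le CE_1(t).
\end{equation}
The functions $\mathbf X_\eps(s):=\cB^{-1}(\zeta\II_\eps(s)+\rho\zeta\vv_\eps(s))$ converge weakly in $\WW$ to some $\mathbf X(s)$. By \eqref{d2},
\begin{equation}\label{d5}
|\zeta\UU_\eps(s)|\le|\mathbf X_\eps(s)-\mathbf X(s)|+j_\eps\quad\text{a.e.\ on }S,\text{ for }0\le s\le t .
\end{equation}

\emph{The majorant.} For $0<\delta\le1$ let $\cY_\delta=(\delta^{-2}-\Delta)^{-1}$ on $\R^3$. It is the convolution with $e^{-|x|/\delta}/(4\pi|x|)$, and it has norm at most $1$ from $H^{-1}(\R^3)$ to $H^1(\R^3)$. Restriction of test functions embeds $V'$ in $H^{-1}(\R^3)$ with norm at most $1$. By dominated convergence on the Fourier side,
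\begin{equation}\label{d6}
\du m{\cY_\delta m}\to0\quad\text{as }\delta\to0 .
\end{equation}
Fix $\delta$. With a cut-off, split $N=N_{\rm near}+N_{\rm far}$, where $N_{\rm far}$ is continuous on $S\times S$ and
\[
|N_{\rm near}(x,y)|\le C_N|x-y|^{-1}\mathbf 1_{\{|x-y|<\delta\}} .
\]
By \eqref{cone}, $|\zeta\II_\eps(s)|\le2m_\eps$ for all $s\le t$. Therefore
\[
|N_{\rm near}(\zeta\II_\eps(s))|\le C_0\,\cY_\delta m_\eps\quad\text{a.e.\ on }S,\qquad C_0:=8\pi e\,C_N .
\]
The densities $\zeta\II_\eps(s)$ are bounded in $L^1(S)$, and their integrals against smooth functions converge uniformly in $s$. Approximating $N_{\rm far}$ uniformly by polynomials, we see that $N_{\rm far}(\zeta\II_\eps(s))$ converges uniformly on $S\times[0,t]$. By Lemma~\ref{kernel}(a), so does $\cB^{-1}(\zeta\vv_\eps(s))$. Hence
\[
|\mathbf X_\eps(s)-\mathbf X_{\eps'}(s)|\le C_0\cY_\delta(m_\eps+m_{\eps'})+o(1)\quad\text{a.e.\ on }S,
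\]
where $o(1)$ is a number, independent of $s$, that tends to zero as $\eps,\eps'\to0$. Now let $\eps'\to0$. Both $\mathbf X_{\eps'}(s)$ and $\cY_\delta m_{\eps'}$ converge weakly in $H^1(\Omega)$, so their traces converge in $L^2(S)$. With \eqref{d5} we obtain
\begin{equation}\label{d7}
|\zeta\UU_\eps(s)|\le C_0\cY_\delta(m_\eps+m)+j_\eps+o(1)\quad\text{a.e.\ on }S,\text{ for }0\le s\le t .
\end{equation}

\emph{Conclusion.} By \eqref{d7}, the integral in \eqref{d1} is at most
\[
C_0\du{m_\eps}{\cY_\delta(m_\eps+m)}+\du{m_\eps}{j_\eps}+o(1).
\]
Since $m_\eps\weak m$ and $j_\eps\weak0$, this equals
\[
C_0\du{m_\eps-m}{\cY_\delta(m_\eps-m)}+2C_0\du m{\cY_\delta m}+\du{m_\eps-m}{j_\eps}+o(1).
\]
Let $\eps\to0$ and then $\delta\to0$. By \eqref{d3}, \eqref{d4} and \eqref{d6},
\[
\frac{C_b}2E^2\le\bar c\,C_0(M_bE+M_aE_1)^2+C(M_bE+M_aE_1)E_1\qquad\text{on }(0,T].
\]
Suppose that
\begin{equation}\label{small1}
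\bar c\,C_0M_b^2<C_b/2 .
\end{equation}
Then Young's inequality gives $E\le CE_1$, and $E=0$ by Gronwall's lemma.

\paragraph{Step 3: the contact law.}
Let $0\le\alpha\in C_c^\infty(0,T)$. By Steps 1 and 2, $\alpha\zeta\UU_\eps\to0$ in $L^2(\R;\WW)\cap H^1(\R;L^2(\Omega)^3)$, and hence in $\ZZ$. Therefore
\[
0\le\du{p_\eps}{\alpha\zeta u_{\eps,\rN}}\to\int_\Sigma\alpha\zeta\,\tilde u_\rN\dd p .
\]
On the other hand $\tilde u_\rN\le0$ holds $p$-a.e., since $u_\rN^+$ has zero trace on $\Sigma$. As $\alpha$, $S$ and $\zeta$ are arbitrary, $\tilde u_\rN=0$ holds $p$-a.e. Together with $p\in\cZ'_+$, this proves \eqref{w4}.

For small $\delta>0$ it follows that
\[
\du p{\alpha\,\delta^{-1}D_\delta u_\rN}=\delta^{-1}\du p{\alpha\,u_\rN(\cdot+\delta)}\le0 .
\]
The quotient $\delta^{-1}D_\delta u_\rN$ is the mean of $v_\rN$ over $(t,t+\delta)$, and these means converge to $v_\rN$ in $\cZ$. So $\int_\Sigma\alpha\,\tilde v_\rN\dd p\le0$. Since $\tilde v_\rN\in L^1(p)$ and $p$ is concentrated on $\Sigma$, dominated convergence gives
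\begin{equation}\label{persist}
\du p{\alpha v_\rN}\le0\quad\text{for every bounded Lipschitz function }\alpha\ge0\text{ on }\R .
\end{equation}

\paragraph{Step 4: velocities and pressures.}
Let $\gamma=2M_a/C_b$. Let $\varpi>0$ be a smooth, bounded, Lipschitz function on $\R$ with $\varpi(t)=e^{-\gamma t}$ for $t\ge0$. Put
\[
\yy_\eps:=\varpi\ww_\eps,\qquad\Lambda_\eps:=\|\yy_\eps\|_{L^2(\R;\WW)} .
\]
We have $\ww_\eps=0$ for $t<0$, and $\yy_\eps\to0$ in $L^2(\Omega\times\R)$. Subtracting from \eqref{line} its weak limit gives, in $\ZZ'$,
\begin{equation}\label{v1}
\rho\,\dt\yy_\eps+\cB\yy_\eps+\varpi(\rr_\eps-\rr)=\mathbf g_\eps:=\mathbf 1_{(0,T)}\varpi(\FF_\eps-\FF_0-\cA\UU_\eps)-\rho\gamma\yy_\eps .
\end{equation}
Since $\varpi\UU_\eps(t)=\int_0^te^{-\gamma(t-s)}\yy_\eps(s)\dd s$, we have $\|\varpi\UU_\eps\|_{L^2(0,T;\WW)}\le\Lambda_\eps/\gamma$. Hence
\[
\|\mathbf g_\eps\|_{L^2(\R;\WW')}\le\tfrac12C_b\Lambda_\eps+o(1).
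\]
Restricting \eqref{v1} to $H_0^1(\Omega)^3$ and using $C_b\le M_b$, we get $\rho\|\dt\yy_\eps\|_{L^2(\R;H^{-1})}\le2M_b\Lambda_\eps+o(1)$. Apply Lemma~\ref{half} with $\mu=\rho$, and then use \eqref{skew} in \eqref{v1}. This yields
\begin{equation}\label{v2}
\|\yy_\eps\|_\ZZ\le C_1\Lambda_\eps+o(1),\qquad\|\varpi(p_\eps-p)\|_{\cZ'}\le\|\varpi(\rr_\eps-\rr)\|_{\ZZ'}\le C_2\Lambda_\eps+o(1),
\end{equation}
with $C_1=1+C_\Omega(2M_b+1)$ and $C_2=C_1+2M_b$.

Test \eqref{v1} by $\yy_\eps$. By \eqref{skew}, and because $\du\rr{\varpi\yy_\eps}\to0$,
\[
\frac{C_b}2\Lambda_\eps^2\le\du{p_\eps}{\varpi^2v_\rN}-\int_\Sigma\varpi^2p_\eps v_{\eps,\rN}+\bar c\,\du{\varpi p_\eps}{|\yy_\eps|}+o(1).
\]
The first term on the right has a nonpositive limit by \eqref{persist}. For the second, note that
\[
\int_\Sigma\varpi^2p_\eps v_{\eps,\rN}=\frac1{2\eps}\int_0^T\varpi^2\,\frac{\mathrm d}{\mathrm dt}\|u_{\eps,\rN}^+\|_{H_c}^2\dd t\ge0,
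\]
because $u_{0,\rN}\le0$ on $\gc$ and $\varpi$ is decreasing on $[0,T]$. For the third, the sequence $\varpi|\yy_\eps|$ is null. By Lemma~\ref{pos}(a) and \eqref{v2},
\[
\du{\varpi p_\eps}{|\yy_\eps|}=\du{\varpi(p_\eps-p)}{|\yy_\eps|}+o(1)\le C_1C_2\Lambda_\eps^2+o(1).
\]
Thus $(\frac12C_b-\bar c\,C_1C_2)\Lambda_\eps^2\le o(1)$. We set
\[
c_*:=\min\Big\{1,\ \frac{C_b}{2C_0M_b^2},\ \frac{C_b}{2C_1C_2}\Big\},
\]
which depends only on $\Omega$, $\Gamma_1$ and $K_v$. If $\bar c<c_*$, then \eqref{small1} holds and $\Lambda_\eps\to0$. Multiply the velocities by a smooth cut-off in time equal to $1$ on $[0,T]$. Then \eqref{v2} gives $\vv_\eps\to\vv$ in $\ZZ$ and $p_\eps\to p$ in $\cZ'$. This proves Proposition~\ref{strong} in case (D).

\subsection{Passage to the limit}
We now treat both cases together. Proposition~\ref{strong} and \eqref{ccoef} hold. The regularity required in Problem~\ref{prob} follows from the a priori estimates, including \eqref{e6}, and from Section~\ref{comp}.

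\paragraph{The friction law and the momentum balance.}
For $\ww\in\ZZ$ we have $|\du{\bt_\eps}\ww|\le\du{\Pi_\eps}{|\ww_\rT|}$. So, along a subsequence, $\bt_\eps\weak\bt$ in $\ZZ'$, and
\[
|\du\bt\ww|\le\int_\Sigma\fc(\tilde\Theta)|\tilde\ww_\rT|\dd P\qquad\text{for all }\ww\in\ZZ .
\]
By the Hahn--Banach theorem in the space of tangential fields in $L^1(\fc(\tilde\Theta)P)^3$, there is a tangential field $\zz$ with $|\zz|\le1$ and
\[
\du\bt\ww=\int_\Sigma\fc(\tilde\Theta)\,\zz\cdot\tilde\ww\dd P .
\]
By the strong convergence of $\vv_\eps$, together with \eqref{deps} and \eqref{e4},
\[
\int_\Sigma\fc(\tilde\Theta)\,\zz\cdot\tilde\vv\dd P=\lim_{\eps\to0}\du{\bt_\eps}{\vv_\eps}=\lim_{\eps\to0}\du{\Pi_\eps}{|\vv_{\eps,\rT}|}=\int_\Sigma\fc(\tilde\Theta)|\tilde\vv_\rT|\dd P .
\]
Since $\fc>0$, it follows that $\zz\cdot\tilde\vv=|\tilde\vv_\rT|$ holds $P$-a.e. This is \eqref{w5}. Now test \eqref{mom} by $\ww\in H^1(0,T;\WW)$ with $\ww(T)=0$, integrate the inertial term by parts, and let $\eps\to0$. This gives \eqref{w3}.

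\paragraph{The temperature equations.}
Let $\psi\in C^1(\overline{\Omega_T})$, extended as a bounded Lipschitz function. Then $\psi|\vv_{\eps,\rT}|\weak\psi|\vv_\rT|$ in $\cZ$. By the strong convergence in \eqref{ccoef},
\[
\int_\Sigma q_\eps\psi=\du{\fc'(\Theta_\eps)P_\eps}{\psi|\vv_{\eps,\rT}|}\to\int_\Sigma\psi\,\fc'(\tilde\Theta)|\tilde\vv_\rT|\dd P=\int_\Sigma\psi\dd q .
\]
By Section~\ref{comp}, $k(\chi_\eps)\Theta_\eps\weak k(\chi)\Theta$ and $\dt\lambda(\chi_\eps)\weak\dt\lambda(\chi)$ in $L^2(0,T;L^{4/3}(\gc))$. By dominated convergence, $L_\eps(\pi_\eps\te_0)\to\ln\te_0$ in $H$ and $L_\eps(\pi_\eps\te_s^0)\to\ln\te_s^0$ in $H_c$. Test \eqref{a3} and \eqref{a4} by $\psi$ with $\psi(T)=0$, integrate by parts in time, and let $\eps\to0$. We obtain \eqref{w1} and \eqref{w2}. This completes the proof of Theorems~\ref{th1} and \ref{th2}.\qed

\end{document}
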